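\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}
\newtheorem*{hyp}{Hypothesis}
\newtheorem{lem}{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The raking-ratio empirical process: a pathwise proof of the strong approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Albertus and Berthet on the Gaussian approximation of the empirical process after $N$ steps of the raking-ratio method. The raked process and its Gaussian limit obey the same recursion, one with empirical conditional means and the other with the true ones. Subtracting the two recursions gives a deterministic inequality that carries any coupling of the ordinary empirical process through all the steps. No probability estimate for the raked process is needed, and one coupling serves for every number of steps. An appendix reproves the initial coupling without Zaitsev's theorem.
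\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Raking and its Gaussian limit}

\noindent A statistician often knows some discrete marginals of the population being sampled. The raking-ratio method uses them to reweight the sample. The new weights are nested ratios of random frequencies, which makes their effect on estimators hard to compute. We first recall what is known about this effect and how it has been proved.\smallskip

\noindent\textbf{The algorithm.} Each step takes a finite partition whose cells have known probabilities, and rescales the weights inside each cell so that the cell receives its true mass. The procedure is due to Deming and Stephan \cite{DS}. Its convergence for a fixed table, as the number $N$ of steps grows, was studied by Sinkhorn \cite{Sink} and by Ireland and Kullback \cite{IK}.\smallskip

\noindent\textbf{The Gaussian approximation.} Variances of raked estimators were approximated by linearization in Bankier \cite{Bank} and in Binder and Th\'eberge \cite{BT}. Albertus and Berthet \cite{AB} treated the whole raked empirical process indexed by a class of functions. Their main result, Theorem~2.1, couples it with an explicit Gaussian process, at the rate that Berthet and Mason \cite{BM} had obtained without raking. Their weak convergence, bias and Berry--Esseen results are deduced from it. So is the extension to estimated marginals by Albertus \cite{Alb}.\smallskip

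\noindent\textbf{The known proof.} The argument of \cite{AB} runs backward on the test functions. Each function is centered on the last partition, then on the previous one, and so on. This produces a leading term indexed by one new class and a remainder, with random denominators, indexed by another. Boundedness, measurability and entropy are checked for both classes (Lemma~1 there). A deviation inequality is proved for the raked process under each entropy condition (Proposition~3) and used to control the remainder (Lemma~2). The coupling of \cite{BM} is then applied to the leading term. Liu, Mehta, Pal and Harchaoui \cite{LMPH} use the same backward expansion for two margins on a finite space. They bound the mean squared error with a polynomial dependence on $N$, a question that we do not consider.

\subsection{A pathwise viewpoint}

\noindent\textbf{Two parallel recursions.} We keep the index class fixed and run forward on the processes. A raking step subtracts from the empirical process its values on the cells, multiplied by \emph{empirical} conditional means. The Gaussian recursion does the same with \emph{true} conditional means. A conditional mean of a bounded function is bounded, however small the random mass of the cell may be. The two recursions can therefore be compared for each fixed sample.\smallskip

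\noindent\textit{Remark A.} This way of writing a raking step, formula (\ref{step}) below, appears in \cite{AB}, where it yields the growth bound behind their law of the iterated logarithm. Our observation is that it also yields the comparison with the Gaussian recursion. The outcome is a quantitative delta method, in the spirit of the recursive linearization of \cite{Bank}.\smallskip

\noindent\textbf{Contributions.} We prove Theorem~2.1 of \cite{AB} in full. The transformed classes, the raked deviation inequality and the remainder lemma are replaced by one deterministic induction of a few lines. Like \cite{AB}, we start from the unraked coupling of \cite{BM}. The only other probability estimate is the tail bound for a Gaussian supremum. The theorem asks for a single coupling valid for every number of steps, whereas the class coupled in \cite{AB} depends on that number. A weighted union of classes provides such a coupling.\smallskip

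\noindent\textbf{Organization of the paper.} Section~\ref{Def} defines the raked process, and Section~\ref{Main} states the results. The whole proof is in Section~\ref{Proofs}. The Appendix derives the coupling of \cite{BM} from standard inequalities. A reader who accepts that coupling, as \cite{AB} does, may skip it.

\subsection{Raking along $N$ partitions}\label{Def}

Let $X_1,X_2,\dots$ be independent with law $P$ on an arbitrary measurable space $(\cX,\cA)$, and let $\PP_n=n^{-1}\sum_{i\le n}\delta_{X_i}$. For $N\ge1$ let $\cA^{(N)}$ be a partition of $\cX$ into $m_N$ measurable sets of positive probability, called cells. For a probability measure $Q$ write $Q(f)=\int f\,dQ$ and, if $Q(A)>0$, $Q(f|A)=Q(f1_A)/Q(A)$. The raked empirical measures and processes are defined by $\PP_n^{(0)}=\PP_n$ and
\begin{equation}\label{PnN}
\PP_n^{(N)}(f)=\sum_{A\in\cA^{(N)}}P(A)\,\PP_n^{(N-1)}(f|A),\qquad
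\alpha_n^{(N)}=\sqrt n\,(\PP_n^{(N)}-P).
\end{equation}
We write $\alpha_n=\alpha_n^{(0)}$. Let $B_{n,N_0}$ be the event that every cell of the first $N_0$ partitions contains one of $X_1,\dots,X_n$. Each step multiplies the weights by positive factors, so on $B_{n,N_0}$ the probability measures $\PP_n^{(N)}$, $N\le N_0$, are well defined. Finally put
\[
\kappa_N=\prod_{k=1}^N(1+m_k),\qquad p_{(N_0)}=\min_{1\le N\le N_0}\ \min_{A\in\cA^{(N)}}P(A),\qquad \kappa_0=p_{(0)}=1 .
\]

\section{Main results}\label{Main}

\subsection{Index classes and Gaussian processes}\label{Classes}

Let $\cF$ be a uniformly bounded class of measurable functions. We assume that it is pointwise measurable: it has a countable subclass such that each $f\in\cF$ is the pointwise limit of a sequence from that subclass. Let $d_Q$ be the $L^2(Q)$ distance. Denote by $N(\cF,\varepsilon,d_Q)$ the covering number by balls of radius $\varepsilon$, and by $N_{[\,]}(\cF,\varepsilon,d_P)$ the covering number by brackets $[g_-,g_+]$ with $d_P(g_-,g_+)<\varepsilon$. One of the following conditions is assumed, for $0<\varepsilon\le1$.

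\begin{hyp}[VC]
There are $c_0,\nu_0>0$ such that $\sup_QN(\cF,\varepsilon,d_Q)\le c_0\varepsilon^{-\nu_0}$, where $Q$ ranges over the discrete probability measures.
\end{hyp}

\begin{hyp}[BR]
There are $b_0>0$ and $0<r_0<1$ such that $N_{[\,]}(\cF,\varepsilon,d_P)\le\exp(b_0^2\varepsilon^{-2r_0})$.
\end{hyp}

\noindent In (VC) we may let $Q$ range over all probability measures, as in \cite{BM}, at the cost of changing $c_0$. Indeed, by the law of large numbers, finitely many functions at mutual $d_Q$-distances greater than $2\varepsilon$ keep this property under some empirical measure of $Q$. We adopt this convention and write $\cN(\cF,\varepsilon)$ for the left-hand side of the hypothesis in force. The rate is
\[
v_n=\begin{cases}
n^{-1/(2+5\nu_0)}(\log n)^{(4+5\nu_0)/(4+10\nu_0)}&\text{under (VC)},\\
(\log n)^{-(1-r_0)/(2r_0)}&\text{under (BR)}.
\end{cases}
\]
In both cases $v_n\to0$ and $(\log n)^2/\sqrt n=o(v_n)$.\smallskip

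The $P$-Brownian bridge $\GG$ is the centered Gaussian process with covariance $P(fg)-P(f)P(g)$. On a class as above we always take a version with bounded, uniformly $d_P$-continuous paths. These paths lie in a separable Banach space, and almost all of them extend linearly to the span of the class \cite[Theorem 3.7.28]{GN}.

For a real map $z$ on a class of functions write $\|z\|_\cF=\sup_{f\in\cF}|z(f)|$ and $z(A)=z(1_A)$. Define
\begin{equation}\label{LN}
L_Nz(f)=z(f)-\sum_{A\in\cA^{(N)}}P(f|A)\,z(A).
\end{equation}
The raked bridges of \cite{AB} are $\GG^{(0)}=\GG$ and $\GG^{(N)}=L_N\GG^{(N-1)}$, where $\GG$ is indexed jointly by $\cF$ and the indicators of the cells.

\subsection{Stability and strong approximation}

Our first statement is deterministic. It requires neither an entropy condition nor smallness of $\alpha_n$.

\begin{pro}\label{Path}
Fix $N_0\ge0$. Let $\cK$ be a class of measurable functions bounded by $1$ that contains the constant $1$ and is stable under multiplication by $1_A$, for every cell $A$ of the first $N_0$ partitions. On $B_{n,N_0}$ we have, for every bounded $z:\cK\to\mathbb R$ and $0\le N\le N_0$,
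\[
\big\|\alpha_n^{(N)}-L_N\cdots L_1z\big\|_\cK\le\kappa_N\|\alpha_n-z\|_\cK+\frac{2\kappa_N^2}{p_{(N_0)}\sqrt n}\,\|\alpha_n\|_\cK^2 .
\]
\end{pro}

\noindent We shall take for $z$ the bridge given by the following result, in which raking plays no role.

\begin{pro}[Berthet and Mason {\cite[Propositions 1 and 2]{BM}}]\label{Coupling}
Let $\cF$ be as in Section~\ref{Classes} and let $\theta>1$. There is $\rho>0$ such that, for each large $n$, some probability space carries independent $X_1,\dots,X_n$ with law $P$ and a version of $\GG$ with
\[
\PP\big(\|\alpha_n-\GG\|_\cF>\rho v_n\big)\le n^{-\theta}.
\]
\end{pro}

\noindent Together they give the main theorem of \cite{AB}.

\begin{thm}[Albertus and Berthet]\label{Thm}
Let $\cF$ be as in Section~\ref{Classes} and let $\theta_0>0$. There is a probability space carrying independent variables $\{X_n\}$ with law $P$ and versions $\{\GG_n\}$ of $\GG$ for which the following holds. For every $N_0\ge0$ there are $n_0$ and $d_0>0$ such that, with $\GG_n^{(N)}=L_N\cdots L_1\GG_n$,
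\[
\PP\Big(\max_{0\le N\le N_0}\big\|\alpha_n^{(N)}-\GG_n^{(N)}\big\|_\cF\ge d_0v_n\Big)<\frac1{n^{\theta_0}},\qquad n\ge n_0 .
\]
\end{thm}

\noindent\textit{Remark B.} The maximum is read as $+\infty$ outside $B_{n,N_0}$, so the bound also covers the event that raking is undefined. The suprema are measurable because both processes are continuous under bounded pointwise convergence in $\cF$. We do not assume that $\cF$ is stable under multiplication by indicators of cells, and the partitions may all be distinct.

\section{Proofs of the main results}\label{Proofs}

\subsection{Proof of Proposition~\ref{Path}}

Write $\|\cdot\|=\|\cdot\|_\cK$ and $p=p_{(N_0)}$. For $1\le N\le N_0$ put $Q=\PP_n^{(N-1)}$ and $a=\alpha_n^{(N-1)}$. Inserting $P(A)=Q(A)-a(A)/\sqrt n$ in (\ref{PnN}) gives
\begin{equation}\label{step}
\alpha_n^{(N)}(f)=a(f)-\sum_{A\in\cA^{(N)}}Q(f|A)\,a(A),\qquad f\in\cK .
\end{equation}
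Since $|Q(f|A)|\le1$, step $N$ multiplies the norm by at most $1+m_N$. Applied to the earlier steps, this shows that $\|a\|\le\kappa_{N-1}\|\alpha_n\|$.

Formulas (\ref{step}) and (\ref{LN}) differ only in their coefficients, and
\[
|Q(f|A)-P(f|A)|=\frac{|a(f1_A)-Q(f|A)\,a(A)|}{P(A)\sqrt n}\le\frac{2\|a\|}{p\sqrt n}.
\]
Hence, with $\delta=2\|\alpha_n\|^2/(p\sqrt n)$,
\[
\|\alpha_n^{(N)}-L_Na\|\le\frac{2m_N\|a\|^2}{p\sqrt n}\le m_N\kappa_{N-1}^2\delta .
\]
The operator $L_N$ is linear with norm at most $1+m_N$. Therefore the errors $\Delta_N=\|\alpha_n^{(N)}-L_N\cdots L_1z\|$ satisfy
\[
\Delta_N\le(1+m_N)\Delta_{N-1}+m_N\kappa_{N-1}^2\delta .
\]
Since $1+2m_N\le(1+m_N)^2$, induction gives $\Delta_N\le\kappa_N\Delta_0+\kappa_N^2\delta$.\quad$\square$

\subsection{Proof of Theorem~\ref{Thm}}

Both processes are homogeneous in $f$, so we may assume that $\cF$ is bounded by $1$. We may also add the constant $1$ to $\cF$, which changes only $c_0$ or $b_0$.\medskip

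\noindent\textbf{Step 1.} We choose one class for all $N_0$. List as $C_1=\cX,C_2,\dots$ all finite intersections of cells, with repetitions allowed, and set
\[
\cH=\{2^{-k}f1_{C_k}:f\in\cF,\ k\ge1\}.
\]
This class is bounded and pointwise measurable. Multiplication by $2^{-k}1_{C_k}$ shrinks balls and brackets by a factor at least $2^k$. The functions whose index satisfies $2^{k-1}\varepsilon>1$ all fit in a single ball or bracket of size $\varepsilon$. Thus, for $0<\varepsilon\le1$,
\[
\cN(\cH,\varepsilon)\le1+\sum_{k\ge1:\ 2^{k-1}\varepsilon\le1}\cN(\cF,2^{k-1}\varepsilon).
\]
The sum is at most $c_0\varepsilon^{-\nu_0}/(1-2^{-\nu_0})$ under (VC), and at most $(1+\log_2(1/\varepsilon))\exp(b_0^2\varepsilon^{-2r_0})$ under (BR). So $\cH$ satisfies the same hypothesis as $\cF$ with the same exponent, and has the same rate $v_n$.\medskip

\noindent\textbf{Step 2.} Apply Proposition~\ref{Coupling} to $\cH$ with $\theta=\theta_0+1$. To put these couplings on one space we use the transfer theorem \cite[Theorem 6.10]{Kal}. It states that any joint law of a pair $(\xi,\eta)$, with $\xi$ in a measurable space and $\eta$ in a Polish space, can be realized by taking for $\eta$ a measurable function of $\xi$ and an independent uniform variable. We can thus construct every $\GG_n$ from one sequence $\{X_i\}$ and one uniform variable. For the finitely many remaining $n$ any version will do. By linearity, $\GG_n$ is a bridge on all the functions $f1_{C_k}$, which include $\cF$ and the indicators of the cells. Let
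\[
E_n=\big\{\|\alpha_n-\GG_n\|_\cH\le\rho v_n,\ \ \|\GG_n\|_\cH\le\log n\big\}.
\]
Borell's inequality \cite[Proposition A.2.1]{VW} gives $\EE\|\GG\|_\cH<\infty$ and $\PP(\|\GG\|_\cH>\EE\|\GG\|_\cH+t)\le2e^{-t^2/2}$. Hence $\PP(E_n^c)<n^{-\theta_0}$ for large $n$. Nothing so far depends on $N_0$.\medskip

\noindent\textbf{Step 3.} Fix $N_0$. Let $\cK$ consist of the functions $f1_C$, where $f\in\cF$ and $C$ is either $\cX$ or an intersection of cells of the first $N_0$ partitions. This class contains $\cF$ and meets the assumptions of Proposition~\ref{Path}. The finitely many sets $C$ occur among $C_1,\dots,C_{k_0}$ for some $k_0$. With $D=2^{k_0}$ we have on $E_n$, for large $n$,
\[
\|\alpha_n-\GG_n\|_\cK\le D\rho v_n,\qquad \|\alpha_n\|_\cK\le2D\log n<p_{(N_0)}\sqrt n .
\]
The last inequality forces $\PP_n(A)>0$ for each cell $A$ of the first $N_0$ partitions, so $E_n\subset B_{n,N_0}$. Proposition~\ref{Path} with $z=\GG_n$ now gives, on $E_n$,
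\[
\max_{0\le N\le N_0}\big\|\alpha_n^{(N)}-\GG_n^{(N)}\big\|_\cF
\le\kappa_{N_0}D\rho v_n+\frac{8\kappa_{N_0}^2D^2}{p_{(N_0)}}\,\frac{(\log n)^2}{\sqrt n}.
\]
The second term is $o(v_n)$. The theorem follows with $d_0=\kappa_{N_0}D\rho+1$.\quad$\square$\medskip

\noindent\textit{Remark C.} Step 1 serves only to make the coupling independent of $N_0$. If $N_0$ is fixed in advance, or if finitely many partitions are raked periodically, one can apply Proposition~\ref{Coupling} directly to $\cK$.

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\setcounter{section}{1}\setcounter{subsection}{0}\setcounter{equation}{0}

The proof of Proposition~\ref{Coupling} in \cite{BM} combines the discretization method of Dudley and Philipp \cite{DP} with a deep theorem of Zaitsev \cite{Zai}. We keep the discretization. Since only polynomially small probabilities are required, a moment bound with a short proof can replace Zaitsev's theorem.

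\subsection{A coupling in finite dimension}

Let $|\cdot|$ be the Euclidean norm on $\mathbb R^d$. For $q\ge2$ let $W_q$ be the Wasserstein distance, that is, the minimum of $(\EE|U-U'|^q)^{1/q}$ over all couplings $(U,U')$ of two laws. Constants $c_q$ depend only on $q$ and may change from line to line.

We use the Benamou--Brenier inequality \cite[Theorem 8.3.1]{AGS}. If a weakly continuous curve of laws $\mu_t$ with finite $q$-th moments solves $\partial_t\mu_t+\mathrm{div}(w_t\mu_t)=0$ in the sense of distributions, then
\begin{equation}\label{BB}
W_q(\mu_0,\mu_1)\le\int_0^1\|w_t\|_{L^q(\mu_t)}\,dt .
\end{equation}

\begin{lem}\label{Wq}
Let $Y_1,\dots,Y_n$ be i.i.d.\ centered vectors in $\mathbb R^d$ with $|Y_i|\le1$ and covariance $\Sigma$. Then $W_q\big(\sum_iY_i,\mathsf N(0,n\Sigma)\big)\le c_q\,d\log(en)$.
\end{lem}

\noindent The statement is not new: Fang, Su, Wang and Wang \cite{FSWW} obtain the sharper bound $c_q\sqrt d$ by a longer argument. We replace one summand at a time, as Zhai \cite{Zhai} does for $W_2$. We bound the cost of a replacement by interpolating the densities linearly, as in Peyre \cite{Pey}; see also Ledoux \cite{Led}.\smallskip

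\noindent\textit{Proof.} Take $\xi\sim\mathsf N(0,8q\,\mathrm{Id})$ and $Y_i'\sim\mathsf N(0,\Sigma)$, with all variables independent. In $\xi+\sum_iY_i$ replace the $Y_i$ by the $Y_i'$ one after another. Adding and removing $\xi$ costs at most $c_q\sqrt d$, and adding a common independent term does not increase $W_q$. It is therefore enough to prove that, for $0\le k<n$,
\begin{equation}\label{one}
W_q(Z+Y,Z+Y')\le\frac{c_q\,d}{k+1},
\end{equation}
where $Y=Y_{k+1}$, $Y'=Y'_{k+1}$ and $Z=\xi+Y'_1+\dots+Y'_k$.

The law of $Z$ is $\Gamma=\mathsf N(0,K)$ with $K=8q\,\mathrm{Id}+k\Sigma$. Put $s_y=(y^tK^{-1}y)^{1/2}$. Since $\mathrm{tr}\,\Sigma\le1$,
\[
\tau:=\EE s_Y^2=\EE s_{Y'}^2=\mathrm{tr}(K^{-1}\Sigma)\le\min\big(1,d/(k+1)\big).
\]
With respect to $\Gamma$, the vector $Z+y$ has density
\[
\ell_y(z)=\exp(y^tK^{-1}z-s_y^2/2)=:1+y^tK^{-1}z+R_y(z).
\]
By Jensen's inequality, $Z+Y$ and $Z+Y'$ both have $\Gamma$-density at least $e^{-\tau/2}\ge1/2$. For smooth compactly supported $h$,
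\[
\EE h(Z+Y)-\EE h(Z)=\int_0^1\EE\big(Y\cdot\nabla h(Z+tY)\big)dt=\int\nabla h\cdot\Big(\int_0^1\EE(Y\ell_{tY})\,dt\Big)d\Gamma .
\]
Subtract the same identity for $Y'$. The first two moments of $Y$ and $Y'$ agree, so only the remainders survive:
\[
\EE h(Z+Y)-\EE h(Z+Y')=\int\nabla h\cdot V\,d\Gamma,\qquad V=\int_0^1\EE\big(YR_{tY}-Y'R_{tY'}\big)dt .
\]
Thus the segment $\mu_t=\varphi_t\Gamma$ from the law of $Z+Y'$ to that of $Z+Y$ solves the continuity equation with $w_t=V/\varphi_t$. Since $\varphi_t\ge1/2$, inequality (\ref{BB}) bounds the left side of (\ref{one}) by $2\|V\|_{L^q(\Gamma)}$.

Under $\Gamma$ we can write $y^tK^{-1}z=s_yg$ with $g$ standard normal. The second derivative of $u\mapsto e^{ug-u^2/2}$ is $((g-u)^2-1)e^{ug-u^2/2}$, whose $L^q$ norm is at most $c_qe^{qu^2}$ by the Cauchy--Schwarz inequality. Taylor's formula on $[0,s_y]$ and the bound $qs_y^2\le|y|^2/8$ give $\|R_y\|_{L^q(\Gamma)}\le c_qs_y^2e^{|y|^2/8}$. Hence
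\[
\|V\|_{L^q(\Gamma)}\le c_q\,\EE\big(s_Y^2|Y|e^{|Y|^2/8}+s_{Y'}^2|Y'|e^{|Y'|^2/8}\big)\le c_q\tau .
\]
For the first term we used $|Y|\le1$. For the second we used the Cauchy--Schwarz inequality with $\EE s_{Y'}^4\le3\tau^2$ and $\EE(|Y'|^2e^{|Y'|^2/4})\le\EE(g^2e^{g^2/4})<\infty$. The latter bound follows from $\mathrm{tr}\,\Sigma\le1$ and the convexity of $x\mapsto xe^{x/4}$ on $[0,\infty)$. This proves (\ref{one}).\quad$\square$

\subsection{Proof of Proposition~\ref{Coupling}}

\noindent\textbf{Step 1.} Rescale so that $\cF$ is bounded by $1/2$. Let $\varepsilon=bv_n/\sqrt{\log n}$ with $b>0$ constant, and let $f_1,\dots,f_d\in\cF$ be a maximal family with mutual $d_P$-distances at least $\varepsilon$. Under (VC) we have $d=O(n^{\nu_0/(2+5\nu_0)})$. Under (BR) we have $\varepsilon=b(\log n)^{-1/(2r_0)}$, and we choose $b$ so large that $d\le n^{1/6}$. In both cases there is $\eta>0$ such that, for large $n$,
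\begin{equation}\label{room}
d^{3/2}\log(en)/\sqrt n\le v_nn^{-\eta}.
\end{equation}
Apply Lemma~\ref{Wq} to $Y_i=d^{-1/2}(f_j(X_i)-P(f_j))_{j\le d}$ with $q\ge2$ and $q>\theta/\eta$. By Markov's inequality, an optimal coupling satisfies
\[
\PP\Big(\max_{j\le d}|\alpha_n(f_j)-\GG(f_j)|>v_n\Big)\le c_qn^{-\eta q}=o(n^{-\theta}).
\]
Two applications of the transfer theorem extend it to a coupling of $X_1,\dots,X_n$ with the whole bridge.\medskip

\noindent\textbf{Step 2.} The class $\cD=\{f-g:f,g\in\cF,\ d_P(f,g)<\varepsilon\}$ is pointwise measurable and bounded by $1$, and
\begin{equation}\label{three}
\|\alpha_n-\GG\|_\cF\le\max_{j\le d}|\alpha_n(f_j)-\GG(f_j)|+\|\alpha_n\|_\cD+\|\GG\|_\cD .
\end{equation}
We have $\cN(\cD,u)\le\cN(\cF,u/2)^2$. The entropy integral
\[
J=\int_0^\varepsilon\sqrt{1+2\log\cN(\cF,u/2)}\,du
\]
is $O(\varepsilon\sqrt{\log(1/\varepsilon)})$ under (VC) and $O(\varepsilon^{1-r_0})$ under (BR), so $J=O(v_n)$. The local maximal inequalities (\cite[Theorem 2.1]{VW11} under (VC), \cite[Lemma 3.4.2]{VW} under (BR)) and Dudley's bound \cite[Corollary 2.2.8]{VW} give, with a universal constant $c$,
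\[
\EE\|\alpha_n\|_\cD\le c\Big(J+\frac{J^2}{\varepsilon^2\sqrt n}\Big)=O(v_n),\qquad \EE\|\GG\|_\cD\le cJ=O(v_n).
\]
By the inequalities of Talagrand \cite[Section 3.3]{GN} and Borell, for $x\ge1$ each of the bounds
\[
\|\alpha_n\|_\cD\le c\big(\EE\|\alpha_n\|_\cD+\varepsilon\sqrt x+x/\sqrt n\big),\qquad
\|\GG\|_\cD\le\EE\|\GG\|_\cD+\varepsilon\sqrt{2x}
\]
fails with probability at most $2e^{-x}$. Take $x=(\theta+1)\log n$. Then all three terms in (\ref{three}) are $O(v_n)$ outside an event of probability $o(n^{-\theta})$.\quad$\square$\medskip

\noindent\textit{Remark D.} Under (VC), replace $v_n$ by $n^{-a}$ with $0<a<1/(2+3\nu_0)$. Then $d\le n^{a\nu_0+o(1)}$, so (\ref{room}) still holds, and the rest of this proof and Section~\ref{Proofs} apply unchanged. Theorem~\ref{Thm} therefore holds with any exponent below $1/(2+3\nu_0)$ in place of $1/(2+5\nu_0)$. We do not claim that this is optimal.

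\end{document}
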